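\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\dist}{dist}
\newcommand\A{\mathbb A}
\newcommand\J{\mathbb J}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde S}
\newcommand\tz{\tilde z}
\newcommand\KW{{}^K W_a}
\newcommand\vp{\varpi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
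\numberwithin{equation}{section}

\begin{document}
\title{Basic Loci of Positive Coxeter Type for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shimada \cite{Shi24} stratified the basic affine Deligne-Lusztig varieties of positive Coxeter type for $\GL_n$, and expected his description to hold for all groups. We settle this question for every reductive group and every parahoric level. The strata are the connected components of the $\J$-strata, and their closure relation is the expected one unless $\J$ is of type ${}^4D_4$, where we determine the correct relation. We also classify the absolutely simple unramified cases at hyperspecial level.
\end{abstract}

\section{Introduction}\label{intro}
Affine Deligne-Lusztig varieties are the group-theoretic models of the special fibers of Rapoport-Zink spaces. Through uniformization, the basic ones describe the basic loci of Shimura varieties. Arithmetic applications usually require an explicit decomposition of these varieties, together with the incidence relations between the pieces.

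Let $F$ be a non-archimedean local field with residue field $\mathbb F_q$. Write $L$ for the completed maximal unramified extension and $\sigma$ for its Frobenius. Let $G$ be a connected reductive group over $F$, not necessarily quasi-split or unramified. We replace all schemes by their perfections. Then passing to the adjoint group does not change the connected components of an affine flag variety, and these decompose along the simple factors. So we assume throughout that $G$ is adjoint and $F$-simple.

Fix a $\sigma$-stable Iwahori subgroup $I\subset G(L)$. Let $\tW=W_a\rtimes\Omega$ be the Iwahori-Weyl group and $\tS$ the set of simple affine reflections. Fix a $\sigma$-stable $K\subset\tS$ with $W_K$ finite. Let $P=P_K$ be its parahoric subgroup, $\pi\colon G(L)/I\to G(L)/P$ the projection, and $\KW$ the set of minimal representatives of $W_K\backslash W_a$. For a conjugacy class of cocharacters $\mu$, let $\tau\in\Omega$ be the element with $\Adm(\mu)\subset W_a\tau$. We lift $\tau$ to $G(L)$ and put $\delta=\Ad(\tau)\circ\sigma$. The basic affine Deligne-Lusztig variety is
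$$X(\mu,\tau)_K=\{gP\mid g^{-1}\tau\sigma(g)\in P\Adm(\mu)P\}.$$
The group $\J=G(L)^\delta$ acts on it. We denote by $r$ the $F$-rank of $\J$, by $\J^0\subseteq\J$ the kernel of the Kottwitz map, and by $\cB(\J,F)$ the rational Bruhat-Tits building.

For $w\in W_a$ put $X_w=X_{w\tau}(\tau)=\{gI\mid g^{-1}\delta(g)\in IwI\}$. The Ekedahl-Oort (or EKOR) decomposition reads
$$X(\mu,\tau)_K=\bigsqcup_{w\in\cA}\pi(X_w),\qquad \cA=\{w\in\KW\mid w\tau\in\Adm(\mu),\ X_w\neq\emptyset\}.$$
For $v,w\in\KW$, write $v\preceq w$ if $k^{-1}v\delta(k)\le w$ for some $k\in W_K$.

The triple $(G,\mu,K)$ is of \emph{Coxeter type} if every $w\in\cA$ is a twisted Coxeter element of a finite parabolic subgroup. G\"ortz, He and Nie \cite{GH15,GHN22} classified these triples. In these cases $X(\mu,\tau)_K$ is a union of classical Deligne-Lusztig varieties whose incidences are read off from $\cB(\J,F)$. These varieties are the $\J$-strata of Chen and Viehmann \cite{CV18}, by G\"ortz \cite{Gor19} and, at arbitrary level, Shimada \cite{Shi26}.

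The triple is of \emph{positive Coxeter type} if we also allow elements with positive Coxeter part (see \S\ref{LP}). Shimada \cite{Shi24} introduced this condition at hyperspecial level and classified it for $\GL_n$. He showed that the $\J$-strata are then products of Deligne-Lusztig varieties and affine spaces, and he described their closures in terms of $\cB(\J,F)$ for all but four infinite families of $\mu$. He expected the same closure relation for those families, and the same description for general $G$. Shimada and Takamatsu \cite{ST24} confirmed this in the Siegel case of genus $3$. Our main result answers both questions, at every level.

\begin{theo}\label{main}
Let $(G,\mu,K)$ be of positive Coxeter type.
\begin{enumerate}[(i)]
\item For $w\in\cA$, there are a standard parahoric subgroup $\J_w\subset\J$ and an irreducible component $Z_w$ of $\pi(X_w)$ such that $\pi(X_w)=\bigsqcup_{j\in\J/\J_w}jZ_w$. The variety $Z_w$ is the product of a Deligne-Lusztig variety of Coxeter type and an affine space. We call the $jZ_w$ the \emph{strata}.
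\item The strata are exactly the connected components of the $\J$-strata of $X(\mu,\tau)_K$.
\item The closure of a stratum is a union of strata, and $\overline{\pi(X_w)}=\bigsqcup_{v\in\cA,\,v\preceq w}\pi(X_v)$.
\item Unless $w$ is exceptional, $\overline{jZ_w}\supseteq j'Z_{w'}$ is equivalent to the following condition:
\begin{itemize}
\item[$(\ast)$] there are $w=w_0\succeq\cdots\succeq w_l=w'$ in $\cA$ and $j=j_0,\ldots,j_l=j'$ in $\J$ with $j_{i-1}\J_{w_{i-1}}\cap j_i\J_{w_i}\neq\emptyset$ for all $i$.
\end{itemize}
Exceptional elements (\S\ref{D4}) occur only if $\J$ is of type ${}^4D_4$. For such $w$, the stratum $Z_w$ is a surface. Its boundary is the union of the closures of the curves $jZ_{w'}$ with $w'\prec w$ and $j\in\J^0$ such that the vertices fixed by $\J_w$ and $j\J_{w'}j^{-1}$ have distance at most $2$ in the tree $\cB(\J,F)$.
\item If $r\geq2$, or if $\J$ is of type ${}^4D_4$, then $\dim X(\mu,\tau)_K\le r+1$.
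\end{enumerate}
\end{theo}

Here type ${}^4D_4$ means that the components of $\tS$ are of type $\tilde D_4$ and that $\delta$ permutes all their end nodes transitively. Condition $(\ast)$ is the one proposed in \cite[\S2.3]{Shi24}. Applying the theorem to $\PGL_n$, we remove the exceptions from \cite[Theorem 3.4]{Shi24}.

\begin{coro}
For every $(\GL_n,\mu)$ of positive Coxeter type, the closure relation can be described in terms of $\cB(\J,F)$. This includes $\mu=\omega_2+\omega_{n-1}$, $2\omega_1+\omega_{n-1}$, $\omega_1+\omega_{n-2}$ and $\omega_1+2\omega_{n-1}$.
\end{coro}

The proof of Theorem \ref{main} does not use a classification of the triples. Instead, part (v) leads to one at hyperspecial level. Below, $\omega_i$ is the $i$-th fundamental coweight in Bourbaki's numbering.

\begin{theo}\label{class}
Let $G$ be absolutely simple and unramified, but not split of type $A$. Let $P$ be hyperspecial. Then $(G,\mu,K)$ is of positive Coxeter type if and only if it is of Coxeter type or, up to diagram automorphisms, $(G,\mu)$ is one of
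$$({}^2A_2,\ \omega_1+\omega_2),\qquad(C_3,\ \omega_3),\qquad({}^2D_4,\ \omega_4),\qquad(G_2,\ \omega_2).$$
\end{theo}

Theorem \ref{main} differs from the literal expectation of \cite{Shi24} in two places, and both changes are necessary. For $({}^2D_4,\omega_4)$ the relation $(\ast)$ fails (Example \ref{exD4}). For $({}^2A_2,\omega_1+\omega_2)$ one $\J$-stratum meets two Ekedahl-Oort strata (Example \ref{exA2}). We do not classify the triples for the remaining groups and levels.

Part (i) is essentially known. The product structure of $X_w$ is due to Schremmer, Shimada and Yu \cite{SSY23} for split groups, and to Nie, Schremmer and Yu \cite{NSY25} more generally. Schremmer and Viehmann \cite{SV25} applied it to the individual Ekedahl-Oort strata of pairs of depth less than $2$. We include a short proof because it also yields half of (ii). The new content of Theorem \ref{main} is the way the strata fit together.

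Several tools come from earlier work. We count folded galleries as in \cite{GHKR06}, and we bound dimensions from below by purity as in \cite{HV11,MV20,SV25}. Trivializing bundles over Schubert cells and using the boundary of an affine stratum both appear in \cite{Shi24}. The main new step is Lemma \ref{fixed}, which restricts the fixed spaces of admissible elements and so bounds the size of a stratum in the building.

After the preliminaries in \S\ref{prelim}, we deduce Theorem \ref{class} from Theorem \ref{main}(v) in \S\ref{classification}. In \S\ref{structure} we prove (i) and (iii). The cases $r\geq2$ and $r=1$ are studied in \S\ref{high} and \S\ref{one}, and \S\ref{end} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
Let $A$ be the standard apartment, $V$ its space of translations and $\ba$ the alcove of $I$. Fix a Euclidean metric invariant under $\tW$ and $\delta$. The affine roots are the functions $\alpha+n$, where $n\in\Z$ and $\alpha$ lies in the reduced root system with affine Weyl group $W_a$. We identify $\tS$ with the set of simple affine roots.

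There are $r+1$ orbits of $\delta$ on $\tS$. A $\delta$-stable subset $\Sigma$ generates a finite group $W_\Sigma$ if and only if $\Sigma\neq\tS$. In that case $w_\Sigma$ denotes its longest element and $P_\Sigma$ its parahoric subgroup.

Put $A'=A^\delta$ and $W'=W_a^\delta$. Then $W'$ is an irreducible affine Weyl group on $A'$ (trivial if $r=0$), and the $r$-simplex $\ba'=\ba\cap A'$ is an alcove. Its walls are the nonempty intersections of $A'$ with walls of $A$. Its simple reflections are the $w_\Sigma$ for the orbits $\Sigma\neq\tS$, and $\ell$ is additive along reduced words in them. We lift elements of $\tW^\delta$ to $\J$. Then $\J^0=I^\delta W'I^\delta$, $\J=\Omega^\delta\J^0$, and $A'$ is an apartment of $\cB(\J,F)$. See \cite{Ste68,Tit79}. We write $W'_\Sigma=W'\cap W_\Sigma$.

For $w\in W_a$, let $\supp_\delta(w)$ be the smallest $\delta$-stable subset of $\tS$ containing the letters of $w$. We call $w$ \emph{spherical} if $\supp_\delta(w)\neq\tS$. We call it \emph{Coxeter} if the letters of a reduced word lie in distinct $\delta$-orbits, and \emph{elliptic} if $V^{w\delta}=0$. Put
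$$d(w)=\tfrac12\bigl(\ell(w)+r-\dim V^{w\delta}\bigr).$$
Multiplying by a reflection changes $\dim V^{w\delta}$ by $\pm1$, so $d(w)$ is an integer and $d(w)\le\ell(w)$. A twisted Coxeter element of a finite Weyl group has no fixed vector in the reflection representation \cite[\S7]{Spr74}. So if $c$ is spherical and Coxeter, the fixed set of $c\delta$ is the intersection of $A'$ with the walls in $\supp_\delta(c)$. In particular $d(c)=\ell(c)$.

Fix $o\in\overline\ba$ with stabilizer $W_K$ in $W_a$. Let $o'$ be the average of its $\delta$-orbit, which is also its orthogonal projection to $A'$. The stabilizer of $o'$ is $W_{K'}$, where $K'=\bigcap_i\delta^i(K)$. We use two standard facts:
\begin{align}
&u'W_K<uW_K\ \Rightarrow\ |a-u'o|\le|a-uo|\text{ for }a\in\overline\ba,\text{ strictly for }a\in\ba,\label{dist}\\
&IvI\subseteq IaIbI\ \Rightarrow\ v\geq ab,\text{ and }v=ab'\text{ for some }b'\le b.\label{prod}
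\end{align}
A \emph{cell} is an $I$-orbit in $G(L)/I$ or $G(L)/P$. We write $\cL(g)=g^{-1}\delta(g)$.

\subsection{Affine Deligne-Lusztig Varieties}
For $w\in\KW$, let $K_w$ be the largest subset of $K$ stable under $\Ad(w)\circ\delta$. Then $w\delta$ permutes the simple roots in $K_w$ and fixes the sum of their gradients. Hence $K_w=\emptyset$ if $w$ is elliptic. Put $\cS_w=\{k^{-1}h\delta(k)\mid k\in P,\ h\in IwI\}$. The following facts are due to Lusztig and He. See \cite{He07}, \cite[\S\S3--4]{GH15}, \cite[\S6]{HR17} and \cite[Theorem 6.1]{He16}.
\begin{enumerate}[(E1)]
\item For $v\in W_a$ we can write $v\delta=k\,yv_1\delta\,k^{-1}$ with $k\in W_K$, $v_1\in\KW$ and $y\in W_{K_{v_1}}$. The element $v_1$ is unique. If $v\tau\in\Adm(\mu)$, then $v_1\tau\in\Adm(\mu)$.
\item The $\cS_w$ partition $IW_aI$, and $\overline{\cS_w}=\bigsqcup_{v\preceq w}\cS_v$. If $IvI$ meets $\cS_w$, then $\ell(w)\le\ell(v)$. If $v\prec w$, then $\ell(v)<\ell(w)$.
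\item For $h\in IwI$, the set $\{kI\in P/I\mid k^{-1}h\delta(k)\in IwI\}$ is finite and contained in $P_{K_w}/I$.
\item If $\Sigma\subsetneq\tS$ is $\delta$-stable, each element of $P_\Sigma$ is $\delta$-conjugate under $P_{K\cap\Sigma}$ to an element of $IvI$ for some $v\in\KW\cap W_\Sigma$.
\end{enumerate}

\begin{prop}\label{sph}
Let $c$ be spherical and Coxeter. Put $\Sigma=\supp_\delta(c)$ and $Y(c)=X_c\cap P_\Sigma/I$. Then $Y(c)$ is an irreducible affine Deligne-Lusztig variety in the classical sense, that is, a classical Deligne-Lusztig variety which is irreducible and affine. It has dimension $\ell(c)$ and lies in $Iw_\Sigma I/I$. Moreover $X_c=\bigsqcup_{j\in\J/\J\cap P_\Sigma}jY(c)$. If $c\in\KW$, then $\Sigma\cup K_c$ is a proper $\delta$-stable subset, $Y(c)\cong\pi(Y(c))$, and
$$\pi(X_c)=\bigsqcup_{j\in\J/\J\cap P_{\Sigma\cup K_c}}j\pi(Y(c)).$$
In both unions the pieces are open and closed.
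\end{prop}
\begin{proof}
See \cite{Lus76}, \cite[Proposition 2.2.1, Corollary 4.6.2]{GH15} and \cite[\S2.4]{GHN22}.
\end{proof}

We also need two facts on $\sigma$-conjugacy classes.
\begin{enumerate}[(N1)]
\item Consider a morphism from an irreducible variety to the loop group of $G$. The class goes down under specialization, and the locus where it is not generic is empty or closed of pure codimension $1$. This follows from \cite[Theorem 3.6]{RR96}, \cite[Main Theorem B]{Vas06} and \cite[\S7]{HV11}; see also \cite[\S5]{SV25}.
\item If $[b]$ meets $IvI\tau$ and $[b']\le[b]$, then $[b']=[v'\tau]$ for some $v'\le v$. See \cite[Theorem B and \S2]{He16}.
\end{enumerate}

\subsection{The $\J$-stratification}
Two points $gP$ and $g'P$ lie in the same \emph{$\J$-stratum} if $Pj^{-1}gP=Pj^{-1}g'P$ for all $j\in\J$ \cite{CV18}. In that case $\dist(jo,go)=\dist(jo,g'o)$ for all $j$, where $\dist$ is the distance in the building of $G(L)$. Using $Ij^{-1}gP$ instead gives the fine $\J$-strata of \cite{Shi26}. Our proof of Theorem \ref{main}(ii) applies to both.

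\subsection{Deligne-Lusztig Reduction Method}
\begin{prop}\label{red}
Let $w\in W_a$, $s\in\tS$ and $w'=sw\delta(s)$.
\begin{enumerate}[(i)]
\item If $\ell(w')=\ell(w)$, there is a $\J$-equivariant isomorphism $X_w\cong X_{w'}$ over $G(L)/P_{\{s\}}$.
\item If $\ell(w')=\ell(w)-2$ and $X_{sw}=\emptyset$, then the second projection is an isomorphism
$$\{(g_1I,gI)\mid g_1I\in X_{w'},\ g_1^{-1}g\in IsI\}\cong X_w.$$
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Corollary 2.5.3]{GH10} and its proof.
\end{proof}

\subsection{Length Positive Elements}\label{LP}
A Weyl chamber $C\subset V$ is \emph{length positive} for $w$ if a segment from $\ba$ to $w\ba$ crosses each wall in the direction of $C$. Write the linear part of $w\delta$ as $c\,\sigma_C$, where $\sigma_C$ preserves $C$ and $c$ lies in the finite Weyl group. We say that $w$ has \emph{positive Coxeter part} if, for some length positive $C$, the element $c$ is a product of reflections in the walls of $C$, one from each $\sigma_C$-orbit. Such a $w$ is elliptic. For quasi-split $G$, this says that $v^{-1}\sigma(p(w\tau)v)$ is a $\sigma$-Coxeter element for some $v\in\LP(w\tau)$, in the notation of \cite{Shi24}.

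Following \cite{ST24}, we call $(G,\mu,K)$ of \emph{positive Coxeter type} if each $w\in\cA$ is spherical and Coxeter, or has positive Coxeter part. As noted there, this agrees with \cite{Shi24} for $\GL_n$.

\begin{theo}\label{SSY}
Let $w$ have positive Coxeter part. Then there is a sequence $w=w_0,\ldots,w_l=c$ with $w_i=s_iw_{i-1}\delta(s_i)$, $s_i\in\tS$ and $\ell(w_i)\le\ell(w_{i-1})$, such that:
\begin{enumerate}[(i)]
\item $X_{s_iw_{i-1}}=\emptyset$ whenever $\ell(w_i)<\ell(w_{i-1})$;
\item $c$ is spherical and Coxeter, and the fixed point of $c\delta$ is a special vertex of $A'$.
\end{enumerate}
\end{theo}
\begin{proof}
For quasi-split $G$ this is the basic case of \cite[Theorems 5.7 and 5.8]{SSY23}; see also \cite[\S2]{ST26}. By the reduction method, the statement depends only on $(W_a,\delta,w)$. The pair $(W_a,\delta)$ also arises from the quasi-split inner form of $G$.
\end{proof}

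Since $X_v\neq\emptyset$ for spherical $v$, the length cannot drop if $w$ is spherical, and then $w$ is itself Coxeter. So for a triple of positive Coxeter type, each $w\in\cA$ is of one of two kinds:
\begin{itemize}
\item $w$ is spherical and Coxeter, and $d(w)=\ell(w)\le r$, with equality exactly when $w$ is elliptic;
\item $w$ is not spherical, has positive Coxeter part, and $d(w)\geq r+1$.
\end{itemize}

\section{Classification}\label{classification}
Here we prove Theorem \ref{class}, assuming Theorem \ref{main}(v). Let $n_G$ be the $F$-rank of $G$. We have $K=\tS\setminus\{s_0\}$ and take $o=0$, with $\ba$ in the dominant chamber. The dimension formula (see \cite[\S1]{Shi24}) gives $\dim X(\mu,\tau)_K=\la\rho,\mu\ra-\frac12(n_G-r)$. So the bound in (v) is equivalent to
\begin{equation}\label{bound}
\la2\rho,\mu\ra\le n_G+r+2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{class}]
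For the four listed pairs, equality holds in \eqref{bound}. The only spherical elements of $\KW$ are $1$, $s_0$ and, for $G_2$, $s_0s_2$. All of them are Coxeter. Let $w\in\cA$ be non-spherical. If $\ell(w)=r+1$, then $w$ is a twisted Coxeter element of $W_a$. Such an element is straight \cite[Proposition 3.1]{HN14}, so $X_w$ would be empty. Hence $\ell(w)\geq r+2$.

Write $w\tau=\vp^\lambda y$ with $\lambda\le\mu$ dominant and $y\in W_K$. Then $\ell(y)=\la2\rho,\lambda\ra-\ell(w)\le n_G$. Since $y^{-1}\in\LP(w\tau)$ and $X_w\neq\emptyset$, the non-emptiness criterion \cite[Theorem 2.7]{Shi24} shows that $y$ involves every $\sigma$-orbit of $K$. So $y$ is $\sigma$-Coxeter, and $w$ has positive Coxeter part.

For the converse, consider the following table.
\begin{center}
\begin{tabular}{lll|lll}
$G$&$\mu$&$w$&$G$&$\mu$&$w$\\\hline
${}^2A_3$&$2\omega_1$&$s_0s_3s_2$&${}^3D_4$&$\omega_1$&$s_0s_2\delta^{-1}(s_0)$\\
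${}^2A_3$&$\omega_1+\omega_3$&$s_0s_1s_3$&${}^2A_2$&$2\omega_1$&$s_0s_2$\\
${}^2A_4$&$\omega_2$&$s_0s_4s_3$&${}^2A_3$&$\omega_2+\omega_3$&$s_0s_1$\\
${}^2A_5$&$\omega_2$&$s_0s_1s_5s_0$&${}^2A_2$&$3\omega_1$&$s_0s_2s_1s_0\sim s_2s_1$\\
$B_3$&$\omega_2$&$s_0s_2s_3s_2$&$C_3$&$\omega_1+\omega_3$&$s_0s_1s_2s_3\sim s_1s_2$\\
$C_2$&$2\omega_2$&$s_0s_1s_0$&$C_2$&$\omega_1+\omega_2$&$s_0s_1s_2\sim s_1$\\
$D_4$&$\omega_2$&$s_0s_2s_1s_3s_2$&$D_5$&$\omega_5$&$s_0s_2s_1\sim s_2$
\end{tabular}
\end{center}
Here $\sim$ denotes $\delta$-conjugacy. In every entry $w\in\KW$, $w\tau(0)=\mu$, and $w\delta$ has finite order. Hence $w\in\cA$. The ten elements without $\sim$ are spherical but not Coxeter. The other four are not spherical. The first two of those are not elliptic. For the last two, $w\delta$ has order $2$ and $12$, while the Coxeter numbers are $4$ and $8$. So no coweight dominating an entry is of positive Coxeter type.

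Now let $\mu\neq0$ be of positive Coxeter type. We have $r\geq1$, because $G$ is not split of type $A$. Suppose first that $r\geq2$ or that $\J$ is of type ${}^4D_4$. Then \eqref{bound} holds, and in particular $\la2\rho,\mu\ra\le2n_G+2$. Up to diagram automorphisms, this leaves the following:
\begin{itemize}
\item $\omega_1$ for ${}^2A_n,B_n,C_n,D_n,{}^2D_n$, and $({}^2A_3,\omega_2)$, which are of Coxeter type \cite[Theorem 1.4]{GHN22};
\item $({}^2D_4,\omega_4)$ and $(G_2,\omega_2)$;
\item the left half of the table, and $({}^3D_4,\omega_1)$;
\item $(C_4,\omega_4)$ and $({}^2D_5,\omega_5)$, for which \eqref{bound} would read $10\le8$.
\end{itemize}
Otherwise $G$ is ${}^2A_2$, or $\mu$ lies in the class modulo coroots of $({}^2A_3,\omega_1)$, $(C_2,\omega_2)$, $(C_3,\omega_3)$ or $(D_5,\omega_5)$. The only such $\mu$ dominating no entry of the table are $({}^2A_2,\omega_1+\omega_2)$, $(C_3,\omega_3)$, and the pairs $({}^2A_2,\omega_1)$, $({}^2A_3,\omega_1)$, $(C_2,\omega_2)$ of Coxeter type.
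\end{proof}

\section{Geometric Structure}\label{structure}
From now on $(G,\mu,K)$ is an arbitrary triple of positive Coxeter type.

\subsection{The Strata}
\begin{lemm}\label{cell}
Let $u,w\in W_a$, and let $Y$ be an irreducible component of $X_w\cap IuI/I$.
\begin{enumerate}[(i)]
\item We have $\dim Y\geq d(w)$ and $u^{-1}\delta(u)\le w$. If $\dim Y=\ell(w)/2$, then $u^{-1}\delta(u)=w$.
\item The closure of $Y$ contains $juI$ for some $j\in I^\delta$.
\item The variety $D=(uIwI/I)\cap(I\delta(u)I/I)$ has the same dimension as $X_w\cap IuI/I$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $i\in I$, we have $iuI\in X_w$ if and only if $\cL(i)\delta(u)I\in D$. Let $\bar I$ be the quotient of $I$ by a small $\delta$-stable congruence subgroup, and consider
$$IuI/I\longleftarrow\bar I\xrightarrow{\ \cL\ }\bar I\longrightarrow I\delta(u)I/I.$$
The outer maps are orbit maps, with connected stabilizers of the same dimension. The middle map is finite, \'etale and surjective. This gives (iii). It also shows that $\cL$ maps the preimage of $Y$ onto the preimage of a component $D_0$ of $D$, with $\dim D_0=\dim Y$.

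Fix a reduced word for $w$. The points of $uIwI/I$ correspond to the minimal galleries of this type starting at $uI$. Sort these galleries by the sequence of cells they visit. From a point of $IvI/I$, a step of type $s$ enters $IvsI/I$ in $\A^1$ ways if $vs>v$. If $vs<v$, it enters $IvsI/I$ in one way and stays in $IvI/I$ in $\mathbb G_m$ ways. This cuts $D$ into finitely many irreducible locally closed pieces.

Take the piece that is dense in $D_0$, and let $f$ be its number of steps of the last kind. Since $\ell(u)=\ell(\delta(u))$, the first two kinds occur equally often. So $\dim D_0=(\ell(w)+f)/2$. Deleting the $f$ letters leaves a word for $u^{-1}\delta(u)$. Hence $u^{-1}\delta(u)\le w$, and $w\delta$ is a product of $f$ reflections and $u^{-1}\delta u$. Therefore $\dim V^{w\delta}\geq r-f$, which proves (i).

The maximal torus of the reductive quotient of $I$, lifted to the standard torus, preserves $D$ and hence $D_0$. Its weights on $I\delta(u)I/I$ are positive multiples of the gradients of the affine roots that are positive on $\ba$ and negative on $\delta(u)\ba$. These lie in an open half-space. So a cocharacter contracts the cell to $\delta(u)I$, and $\delta(u)I\in\overline{D_0}$. As $\cL$ is finite, the closure of the preimage of $Y$ meets $\cL^{-1}(1)=\bar I^\delta$. This proves (ii).
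\end{proof}

\begin{prop}\label{strata}
For $w\in\cA$, there are a proper $\delta$-stable subset $\Sigma_w\subset\tS$ and an irreducible component $Y(w)\subset IW_aI/I$ of $X_w$ with the following properties. Put $\J_w=\J\cap P_{\Sigma_w}$ and $Z_w=\pi(Y(w))$.
\begin{enumerate}[(i)]
\item $X_w=\J Y(w)$, and $\pi(X_w)=\bigsqcup_{j\in\J/\J_w}jZ_w$ with open and closed pieces.
\item $Z_w\cong Y(w)\cong Y(c)\times\A^N$ for some spherical Coxeter element $c$ and some $N$. This variety is affine of dimension $d(w)$.
\item Each $jY(w)$ with $j\in\J$ lies in a single cell.
\item If $w$ is elliptic, then $Y(w)$ is $\J_w$-stable, and $W_{\Sigma_w}$ fixes a unique point $x_w$ of $A'$. It is a vertex, and it is special if $w$ is not spherical.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $Y\subseteq X_v$ is open, closed and irreducible of dimension $d(v)$. By Lemma \ref{cell}(i), applied after a translation by $\Omega^\delta$, every cell that meets $Y$ meets it in a dense open subset. So $Y$ lies in one cell. Together with Proposition \ref{sph}, this settles the spherical case, with $\Sigma_w=\supp_\delta(w)\cup K_w$.

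Otherwise take $w_0,\ldots,w_l=c$ as in Theorem \ref{SSY}, and put $\Sigma_w=\supp_\delta(c)$. Proposition \ref{red} gives $\J$-equivariant maps $X_{w_{i-1}}\to X_{w_i}$. Each is an isomorphism if the length is preserved, and an $\A^1$-bundle if it drops. Let $Y(w_i)$ be the preimage of $Y(c)$. It is open, closed and irreducible of dimension $d(w_i)$, so each of its translates lies in a cell. The torsor $G(L)\to G(L)/I$ is trivial over a cell. Hence all the $\A^1$-bundles are trivial, and $Y(w)\cong Y(c)\times\A^N$.

It remains to show that $X_w\to\pi(X_w)$ is an isomorphism. It is bijective by (E3), since $K_w=\emptyset$. By (E2), $X_w$ is the intersection of $\pi^{-1}(\pi(X_w))$ with the closed set $\bigcup_{v\le w}X_v$, so the map is proper. It is therefore a universal homeomorphism of perfect schemes, and hence an isomorphism.
\end{proof}

This proves Theorem \ref{main}(i). By (iii), every stratum lies in one fine $\J$-stratum.

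\begin{lemm}\label{residue}
Let $\Sigma\subsetneq\tS$ be $\delta$-stable. A stratum that meets $P_\Sigma P/P$ has the form $jZ_v$ with $v\in W_\Sigma$ and $j\in\J\cap P_\Sigma$.
\end{lemm}
\begin{proof}
By (E4), a point of $P_\Sigma P/P$ lifts to $X_v\cap P_\Sigma/I$ for some $v\in\KW\cap W_\Sigma$. By Lang's theorem for $P_{\supp_\delta(v)}$, this set is $(\J\cap P_\Sigma)Y(v)$.
\end{proof}

\subsection{The Closure of a Stratum}
A \emph{boundary divisor} of a stratum $Z$ is a stratum $Z'\subset\overline Z$ with $\dim Z'=\dim Z-1$.

\begin{prop}\label{strong}
If $v\prec w$ in $\cA$, then $d(v)<d(w)$. The boundary $\overline Z\setminus Z$ of a stratum is the union of the closures of its boundary divisors. In particular $\overline Z$ is a union of strata.
\end{prop}
\begin{proof}
If $w$ is elliptic, then $d(v)\le(\ell(v)+r)/2<d(w)$. Otherwise $d(v)\le\ell(v)<\ell(w)=d(w)$.

The stratum $Z=jZ_w$ is an affine open subset of the projective variety $\overline Z$. So its boundary has pure codimension $1$. By (E2), the boundary is covered by finitely many strata $j'Z_v$ with $v\prec w$, and these have dimension less than $\dim Z$. Hence the stratum through the generic point of a boundary component is dense in that component. The last assertion follows by induction on the dimension.
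\end{proof}

\begin{lemm}\label{chain}
If $[\tau]=[b_0]<\cdots<[b_n]$ and $[b_n]$ meets $IwI\tau$, then $n\le\ell(w)-d(w)$.
\end{lemm}
\begin{proof}
By (N2) there are $v_0\le\cdots\le v_n\le w$ with $[b_i]=[v_i\tau]$. The Newton vector $\nu_v$ of $v\tau$ is the projection of $v\delta(a)-a$ to $V^{v\delta}$, for any $a\in A$. Its norm increases strictly with the class, so $|\nu_{v_0}|<\cdots<|\nu_{v_n}|$.

Along a Bruhat cover $v<tv$, where $t$ is a reflection, the function $\ell-d$ increases by $0$ or $1$. If it increases by $0$, then $V^{tv\delta}=V^{v\delta}\cap V^t$. In that case $\nu_{tv}$ is a projection of $\nu_v$, so $|\nu_{tv}|\le|\nu_v|$. Hence $\ell-d$ increases strictly from $v_{i-1}$ to $v_i$. Since it vanishes at $1$, the lemma follows.
\end{proof}

\begin{prop}\label{down}
If $w'\preceq w$ in $\cA$, then $jZ_{w'}\subseteq\overline{Z_w}$ for some $j\in\J$.
\end{prop}
\begin{proof}
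Let $B$ be the set of $h\in\overline{\cS_w}$ with $[h\tau]=[\tau]$. It meets $\cS_v$ exactly for the $v\preceq w$ in $\cA$. For such $v$, let $Y(v)\subseteq IuI/I$. Put $I_u=I\cap u^{-1}Iu$ and $D_v=IvI\cap u^{-1}I\delta(u)$. By $X_v=\J Y(v)$ and Lang's theorem, $B\cap\cS_v$ is the set of $\delta$-conjugates of $D_v$ under $P$. The set $D_v$ is stable under $I_u$ on the left and under $I_{\delta(u)}$ on the right. By Lemma \ref{cell}(iii), $\dim D_v/I_{\delta(u)}=d(v)$.

Choose a congruence subgroup $H$, normal in $\delta(P)$ and contained in all these groups $I_{\delta(u)}$. Then $B$ and the $\cS_v$ are stable under right multiplication by $H$. Put $e=\dim P/H$. The set $(B\cap\cS_v)/H$ is the image of $P\times^{I_u}(D_v/H)$, and $I_u$ and $I_{\delta(u)}$ have the same codimension in $I$. So
$$\dim(B\cap\cS_v)/H\le d(v)+e.$$
Similarly, (E3) shows that $\overline{\cS_w}/H$ is irreducible of dimension $\ell(w)+e$.

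The $H$-torsor over $\overline{\cS_w}/H$ is trivial on affine open subsets, so (N1) applies. Let $B_0$ be a component of $B/H$. Start from $\overline{\cS_w}/H$, and repeatedly pass to a component of the non-generic locus that contains $B_0$. Each step lowers the dimension by $1$ and lowers the generic class. The process ends at $B_0$. By Lemma \ref{chain}, $\dim B_0\geq d(w)+e$. By Proposition \ref{strong}, it follows that $(B\cap\cS_w)/H$ is dense in $B/H$.

Hence there are a valuation ring $R$ with algebraically closed fraction field $k'$ and an $R$-point $h$ of the loop group, with generic point in $B\cap\cS_w$ and special point in $\cS_{w'}$. Write $h=\cL(g)$ over $k'$. The affine flag variety is ind-proper and $R$ is strictly henselian. So $g^{-1}=g_1i^{-1}$, where $g_1$ is an $R$-point and $i\in I(k')$. Then $\cL(i)=g_1^{-1}h\delta(g_1)$ is an $R$-point of the closed subgroup $I$. The Lang map of $I$ is a limit of finite maps, so $i\in I(R)$. Thus $gP$ is an $R$-point with generic point in $\pi(X_w)$ and special point in $\pi(X_{w'})$. Now apply Proposition \ref{strong}.
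\end{proof}

Propositions \ref{strong} and \ref{down} prove Theorem \ref{main}(iii).

\subsection{The Position of a Stratum in the Building}\label{position}
In this subsection we assume $r\geq1$.

\begin{lemm}\label{fixed}
Let $v\tau\in\Adm(\mu)$, and suppose that the fixed set $E\subseteq A$ of $v\delta$ has positive dimension. Then $E$ is the affine span of a face of $k\overline{\ba'}$ for some $k\in W_K$. If $\dim E=r$, then $v\delta=k\delta k^{-1}$ for some $k\in W_K$.
\end{lemm}
\begin{proof}
By (E1) we may assume $v=yv_1$. Conjugating by $W_{K_{v_1}}$, we may also assume that an open subset $U\neq\emptyset$ of $E$ lies in the closed dominant chamber of $W_{K_{v_1}}$. The map $v_1\delta$ preserves this chamber. For $a\in U$, the points $a$ and $v_1\delta(a)=y^{-1}a$ are dominant and conjugate, so they are equal. Hence $a$ is fixed by $v_1\delta$ and by every letter of $y$. It follows that $E$ is the common fixed set of $v_1\delta$ and the letters of $y$.

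In particular $v_1\delta$ has a fixed point, so $[v_1\tau]=[\tau]$ and $v_1\in\cA$. As $v_1$ is not elliptic, it is spherical and Coxeter. Therefore $E$ is the intersection of $A'$ with the walls of the letters of $v_1$ and $y$. This is the span of a face of the simplex $\overline{\ba'}$. It equals $A'$ only if $v_1=y=1$.
\end{proof}

\begin{coro}\label{rational}
If $u\in W_a$ and $IuP/P$ meets $X(\mu,\tau)_K$, then $u\in W'W_K$.
\end{coro}
\begin{proof}
After changing $u$ within $uW_K$, the cell $IuI/I$ meets some $X_w$ with $w\in\cA$. Then $u^{-1}\delta(u)\le w$ by Lemma \ref{cell}. Lemma \ref{fixed} gives $u^{-1}\delta u=k\delta k^{-1}$, so $uk\in W'$.
\end{proof}

For a stratum $Z$, put
$$R(Z)=\{jo'\mid j\in\J^0,\ jP\in\overline Z\}\subset\cB(\J,F).$$
If $Z=jZ_w$ with $w$ elliptic and $j\in\J^0$, we call $x(Z)=jx_w$ its \emph{vertex}. Then $Z$ and $x(Z)$ have the same stabilizer in $\J^0$. Note that $w$ is elliptic as soon as $\dim Z\geq r$.

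\begin{lemm}\label{ell}
Let $w\in\cA$ be elliptic, and put $\Sigma=\Sigma_w$.
\begin{enumerate}[(i)]
\item $Y(w)\subseteq Iw_\Sigma\tz I/I$, where $\tz$ is minimal in $W_\Sigma\tz$ and $\tz\in zW_K$ for some $z\in W'$. Moreover $jzP\in\overline{Z_w}$ for all $j\in\J_w$.
\item The point $y_w=zo'$ differs from $x_w$, and $\alpha(y_w)\geq0$ for all $\alpha\in\Sigma$.
\item Some boundary divisor $Z'$ of $Z_w$ satisfies $y_w\in R(Z')$ and is not $\J_w$-stable.
\item For each $\delta$-stable $\Sigma_1\subseteq\Sigma$, there is a Coxeter element $c_1$ with $\supp_\delta(c_1)=\Sigma_1$ and $\tz^{-1}c_1\delta(\tz)\le w$.
\end{enumerate}
\end{lemm}
\begin{proof}
We first note that every $\J_w$-orbit in $P_\Sigma/I$ meets the open cell. Indeed, consider the simple module of highest weight $\rho$ for the simply connected cover of the derived group of the reductive quotient of $P_\Sigma$. It stays simple for the finite group of rational points, by Steinberg's restriction theorem \cite[\S13]{Ste68}. So the line attached to any point of $P_\Sigma/I$ has a translate with nonzero lowest weight coordinate, and this translate lies in the open cell.

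(i) The variety $Y(w)$ is $\J_w$-stable and lies in one cell. By the remark above, this cell is open in its $P_\Sigma$-orbit. Corollary \ref{rational} gives $z$. By Lemma \ref{cell}(ii) we have $w_\Sigma zP\in\overline{Z_w}$, and $w_\Sigma$ lifts to $\J_w$.

(ii) The roots in $\Sigma$ are non-negative at $zo=\tz o$, hence at its $\delta$-average $y_w$. If $y_w=x_w$, then $o'=x_w$, $z\in W_\Sigma$ and $\Sigma\subseteq K$. Then $Z_w$ is a point, which contradicts $d(w)\geq r$.

(iii) By (ii), $w_\Sigma$ moves $y_w$. So $zP$ lies outside the cell $C=Iw_\Sigma zP/P$. The set $\overline{Z_w}\cap C$ is affine and open in $\overline{Z_w}$, so its complement has pure codimension $1$. A component of the complement through $zP$ is the closure of a boundary divisor $Z'$. The orbit $P_\Sigma zP/P$ is open in $\overline C$, so $Z'$ meets it. As $Z'$ misses $C$, the remark above shows that $Z'$ is not $\J_w$-stable.

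(iv) Take $g_0\tz I\in Y(w)$ with $g_0\in P_\Sigma$, and let $\cL(g_0)\in IcI$. By Lang's theorem $g_0\in\J_wP_{\supp_\delta(c)}$. So (i) forces $\supp_\delta(c)=\Sigma$. We have $\cL(g_0\tz)\in I\tz^{-1}cI\delta(\tz)I$, and \eqref{prod} gives $\tz^{-1}c\delta(\tz)\le w$.

The map $c\mapsto\tz^{-1}c\delta(\tz)$ is increasing on $W_\Sigma$. Indeed, let $\beta$ be a positive root of $W_\Sigma$ with $c\beta<0$. Then $\delta(\tz)^{-1}\beta$ is positive, and $\tz^{-1}c\delta(\tz)$ sends it to the negative root $\tz^{-1}c\beta$. Hence we may take for $c_1$ a suitable subword of $c$.
\end{proof}

\section{The cases of $r\geq2$}\label{high}
Let $r\geq2$, and let $w\in\cA$ be non-spherical. We keep the notation of Lemma \ref{ell} and take the special vertex $x_w$ as the origin of $A'$. The walls of $A'$ are then given by $\alpha=n$, with $n\in\Z$ and $\alpha$ in an irreducible reduced root system $\Phi'$ with Weyl group $W'_\Sigma$. Let $\alpha_1,\ldots,\alpha_r$ be its simple roots, $\eta_1,\ldots,\eta_r$ its fundamental coweights, and $\theta=\sum n_i\alpha_i$ its highest root. Let $s\in W'$ be the reflection in the wall $\theta=1$.

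\begin{lemm}\label{small}
We have $y_w=so'\neq o'$. In particular we may take $z=s$.
\end{lemm}
\begin{proof}
Put $y=y_w$. By Lemma \ref{ell}(iv), for each $i$ there is $v\le w$ such that the fixed set of $v\delta$ is the line $\tz^{-1}(\R\eta_i)$. By Lemma \ref{fixed}, a segment of $\R\eta_i$ lies in a closed alcove of $A$ that contains $zo$. Choose $e_i=t_i\eta_i$ on this segment with $t_i$ irrational. If an affine root is positive at $e_i$, then so are its $\delta$-conjugates. They are all non-negative at $zo$, so the root is non-negative at $y$. Thus for $\alpha\in\Phi'$ and $n\in\Z$,
\begin{equation}\label{sep}
\alpha(e_i)>n\ \Rightarrow\ \alpha(y)\geq n,\qquad\alpha(y)>n\ \Rightarrow\ \alpha(e_i)\geq n.
\end{equation}
Since $\alpha_i(e_l)=0$ for $l\neq i$, we get $0\le\alpha_i(y)\le1$. Hence $t_i<2$ for all $i$.

If $y\in\overline{\ba'}$, then $z\in W_K$ and $Z_w\subseteq P_\Sigma P/P$. This contradicts Lemma \ref{residue}, so $\theta(y)>1$. The numbers $\la\alpha_k,\theta^\vee\ra$ are $0$ or $1$. To prove $y\in s\overline{\ba'}$, it therefore remains to show that $(\theta-\alpha_k)(y)\le1$ whenever $\la\alpha_k,\theta^\vee\ra=1$. For such $k$, $\theta-\alpha_k$ is a root and $n_k\le2$.

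Suppose that $(\theta-\alpha_k)(y)>1$. Then \eqref{sep} gives $(n_k-1)t_k\geq1$. So $n_k=2$ and $t_k>1$, and therefore $\alpha_k(y)=1$. Also $y\neq\eta_k$, since $(\theta-\alpha_k)(\eta_k)=1$. So the root $\sum\alpha_i$ exceeds $1$ at $y$. By \eqref{sep}, $t_l>1$ and $\alpha_l(y)=1$ for all $l$. Thus $\theta(y)=N$, where $N=\sum n_i$. Applying \eqref{sep} to $\theta$ gives $2n_l>n_lt_l\geq N-1$, so $2n_l\geq N$ for all $l$. This forces $r=2$ and $n_1=n_2=2$, and there is no such root system.
\end{proof}

\begin{prop}\label{highprop}
We have $\dim Z_w=r+1$. For every boundary divisor $Z'$ of $Z_w$, the vertices $x_w$ and $x(Z')$ lie in a common closed alcove of $\cB(\J,F)$.
\end{prop}
\begin{proof}
Let $u\in W'$ with $uP\in\overline{Z_w}$. Then $uW_K\le w_\Sigma sW_K$. Applying $\delta$, the same holds with $K$ replaced by any $\delta^i(K)$. By Deodhar's criterion \cite[Theorem 2.6.1]{BB05}, the minimal element of $uW_{K'}$ is at most $w_\Sigma s$. It is thus uniquely a product of an element of $W_\Sigma$ and one of $W_{\tS\setminus\Sigma}$. It is fixed by $\delta$, so both factors are. Hence $u\in W'_\Sigma\{1,s\}W_{K'}$.

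After translating by $I^\delta$, we have $Z'=vZ_{w'}$ with $v\in W'$. The element $w'$ is elliptic, because $\dim Z'\geq r$. Let $\Sigma'$ and $z'$ be attached to $w'$, and put $x'=vx_{w'}$. Let $\mathbf f$ be the smallest closed face of $\overline{\ba'}$ containing $o'$. It is fixed pointwise by $W_{K'}$. By Lemma \ref{ell}(i) and the previous paragraph, each vertex $e$ of $\mathbf f$ satisfies
\begin{equation}\label{orbit}
O_e:=vW'_{\Sigma'}z'e\ \subseteq\ W'_\Sigma\{e,se\}.
\end{equation}
The barycenter of $O_e$ is $x'$.

Suppose that $w'$ is not spherical. By Lemma \ref{small} for $w'$, the special vertex $e=x_{w'}$ belongs to $\mathbf f$, and $O_e=x'+W'_\Sigma\theta^\vee$. All roots are at most $2$ on the right side of \eqref{orbit}. So $\alpha(x'+\alpha^\vee)\le2$ for every long root $\alpha$, which gives $x'=0$. Then $Z'$ is $\J_w$-stable. Hence the divisor of Lemma \ref{ell}(iii) has spherical $w'$, and $\dim Z_w=r+1$.

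It follows that $w'$ is spherical for every boundary divisor, and we may take $z'=1$. If $\mathbf f$ has a vertex $e\neq0$, then $se=e$. So $O_e$ lies in $W'_\Sigma\overline{\ba'}$, the set where all roots are at most $1$. This set is convex and therefore contains $x'$, as required.

Otherwise $o'=0$, so $\Sigma\subseteq K$. Each $\delta$-orbit of connected components of $\Sigma'$ contains a left descent of $w'$, and this lies outside $K$. So every irreducible factor of $W'_{\Sigma'}$ moves $0$, and $O_0$ spans $A'$ affinely. If $0\in O_0$, then $0$ and $x'$ lie in a common closed alcove. If not, \eqref{orbit} puts $O_0$ on a sphere centered at $0$. It also lies on a sphere centered at $x'$, so $x'=0$.
\end{proof}

\section{The cases of $r=1$}\label{one}
Now $\cB(\J,F)$ is a tree, and we give its edges length $1$. For elliptic $w\in\cA$, we keep the notation of Lemma \ref{ell}. Identify $A'$ with $\R$ so that $x_w=0$ and $\ba'=(0,1)$. Then $y_w>0$, and we put $m(w)=\lceil y_w\rceil$. If $w$ is spherical, then $m(w)=d(w)=1$.

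\begin{lemm}\label{radius}
Let $w\in\cA$ be elliptic.
\begin{enumerate}[(i)]
\item If a stratum $Z$ lies in the closure of the cell containing $Z_w$, then $R(Z)$ lies in the closed ball of radius $y_w$ about $x_w$. If moreover $Z=jZ_{w'}$ with $w'$ elliptic, then
$$\dist(x_w,x(Z))+m(w')\le m(w).$$
\item We have $d(w)\le m(w)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) A point of $R(Z)$ has the form $ivo'$ with $i\in I^\delta$, $v\in W'$ and $vW_K\le w_\Sigma zW_K$. By \eqref{dist}, $|x_w-vo|\le|x_w-zo|$. Also $|x_w-vo|^2=|x_w-vo'|^2+|o-o'|^2$, and likewise for $z$. This gives the first claim. By Lemma \ref{ell}(i), $R(Z)$ contains points at distance $y_{w'}$ from $x(Z)$ in every direction. So $\dist(x_w,x(Z))+y_{w'}\le y_w$.

(ii) This is clear if $d(w)=1$. Otherwise the divisor of Lemma \ref{ell}(iii) has a vertex different from $x_w$. Now use (i) and induction.
\end{proof}

By Lemma \ref{ell}(iv), there is $t\in\Sigma$ with $\tz^{-1}t\delta(\tz)\le w$. Put $f=t\delta$ and $\bb=\tz\ba$. The only fixed point of $f$ is $x_w$. Call an affine root \emph{separating} if it is positive at $x_w$ and negative on $\bb$.

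\begin{lemm}\label{walls}
If $N$ distinct $f$-orbits contain a separating root, then $d(w)\geq N+1$.
\end{lemm}
\begin{proof}
The sum over such an orbit is $f$-invariant, so it is a positive constant. Hence the orbit also contains a root that is positive on $\bb$, and the sign on $\bb$ changes at least twice around the orbit. Each change gives a wall between $\bb$ and $f\bb$. These walls are distinct, since all the roots involved are positive at $x_w$. So $2d(w)-1=\ell(w)\geq\ell(\tz^{-1}t\delta(\tz))\geq2N$.
\end{proof}

\subsection{The case where $\J$ is not of type ${}^4D_4$}
\begin{prop}\label{oneprop}
If $\J$ is not of type ${}^4D_4$, then $d(w)=m(w)$ for every elliptic $w\in\cA$.
\end{prop}
\begin{proof}
On one component of $\tS$, write $\sum n_i\alpha_i=1$ for the relation between the simple affine roots. Let $N_1$ and $N_2$ be the sums of the $n_i$ over the two $\delta$-orbits. The simple roots in these orbits have slopes $\pm1/N_1$ and $\pm1/N_2$ on $A'$. The connected affine diagrams with an automorphism having two orbits are the following.
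\begin{center}
\begin{tabular}{c|ccccccc}
&$\tilde A_{2n-1}$&$\tilde A_3$&$\tilde C_2$&$\tilde D_5$&$\tilde A_2$&$\tilde C_3$&$\tilde D_4$\\\hline
automorphism&rotation&flip&flip&order $4$&flip&flip&order $4$\\
$N_1,N_2$&$n,n$&$2,2$&$2,2$&$4,4$&$2,1$&$4,2$&$4,2$
\end{tabular}
\end{center}
For $\tilde A_2$ and $\tilde C_3$, the first orbit consists of two adjacent nodes, whose sum is a root of slope $\pm1/N_2$. So, except for $\tilde D_4$, each integer $k$ is the zero of an affine root $\beta_k$ of slope $-1/N_2$.

For $1\le k<m(w)$ we have $\beta_k(y_w)<0$. Replacing $\beta_k$ by a $\delta$-conjugate, we may assume $\beta_k(zo)<0$. Then $\beta_k$ is separating. The values $\beta_k(x_w)=k/N_2$ are distinct, so these roots lie in distinct $f$-orbits. Lemma \ref{walls} gives $d(w)\geq m(w)$.
\end{proof}

\subsection{The case where $\J$ is of type ${}^4D_4$}\label{D4}
The two orbits consist of the end nodes and of the central nodes. Let $n$ be the number of components of $\tS$. For $t\in\tS$, the map $(t\delta)^n$ has order $8$ if $t$ is an end node and order $4$ otherwise. A twisted Coxeter element of ${}^2D_4$ has order $8$. So for non-spherical $w\in\cA$, the set $\Sigma_w$ consists of the end nodes.

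\begin{prop}\label{D4dim}
Every non-spherical $w\in\cA$ satisfies $d(w)=2$ and $m(w)\in\{2,3\}$.
\end{prop}
\begin{proof}
We first show that $m(w)\geq4$ implies $d(w)\geq4$. For a central simple root $\alpha$, we have $\alpha(x_w)=\frac12$, and $\alpha+1$ vanishes at $3\in A'$. If $y_w>3$, we can therefore choose $\alpha$ so that $\alpha+1$ is separating. Then $\alpha$ is separating too.

Number the end nodes $a_1,\ldots,a_4$ of its component so that $\delta^n(a_i)=a_{i+1}$ and $f^n$ acts there as $s_{a_1}\delta^n$. The $f^n$-orbit of $\alpha$ consists of the eight roots $\alpha+\sum_{i\in M}a_i$, where $M$ is an initial or final segment of $\{1,2,3,4\}$. It does not contain $\alpha+a_2$. If $a_2<1$ on $\bb$, then $\alpha+a_2$ is separating. Otherwise $1-a_2$ is separating. Comparing values at $x_w$, we find three orbits in both cases. So $d(w)\geq4$ by Lemma \ref{walls}.

Suppose that $d(w)=3$. The divisor of Lemma \ref{ell}(iii) is a surface. Its vertex differs from $x_w$ and has the same type. Lemma \ref{radius} then gives $m(w)\geq2+2$, a contradiction. By Proposition \ref{strong}, no stratum has dimension greater than $2$. Hence $d(w)=2$ and $2\le m(w)\le3$.
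\end{proof}

We call $w$ \emph{exceptional} if $\J$ is of type ${}^4D_4$ and $m(w)=3$.

\begin{prop}\label{excep}
Let $w$ be exceptional. A curve $jZ_{w'}$ lies in $\overline{Z_w}$ if and only if $w'\prec w$, $j\in\J^0$ and $\dist(x_w,jx_{w'})\le2$.
\end{prop}
\begin{proof}
The conditions are necessary by (E2) and Lemma \ref{radius}. The group $\J_w$ is transitive on the vertices at a given distance from $x_w$. So it suffices to realize each possible distance. If $w'$ is a central node, the distance can only be $1$, and it occurs by Proposition \ref{down}. If $w'$ is an end node, we must realize $0$ and $2$.

We claim that at most one end node in $\cA$ lies below $w$. Suppose that $a\neq a'$ both do. As $\ell(w)=3$, they are $\delta$-conjugate under $W_K$ to letters $t$ and $t'$ of $w$, which are end nodes. If $t\in K$, then $\delta$-conjugation by $t$ replaces $t$ by $\delta(t)$. By the uniqueness in (E1), $a$ is therefore the first term of $t,\delta(t),\ldots$ outside $K$, and similarly for $a'$. End nodes commute, so the same steps carry $tt'\le w$ to $aa'\in\KW$. Thus $aa'\in\cA$ is spherical but not Coxeter, a contradiction.

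Let $Z'$ be the divisor of Lemma \ref{ell}(iii). Its vertex is within distance $1$ of $y_w$, and $y_w>2$. So the distance $2$ occurs.

Suppose that no boundary curve has vertex $x_w$. Since $2<y_w\le3$, the point $o'$ is not $\J^0$-conjugate to $x_w$. So for each boundary curve $Z'$, the set $R(Z')$ lies in the component of $\cB(\J,F)\setminus\{x_w\}$ containing $x(Z')$. The group $\J_w$ permutes these components transitively. The closures of two boundary curves can meet only at points $jP$ with $j\in\J^0$. Hence $\overline{Z_w}\setminus Z_w$ is disconnected. But the complement of an affine open subset in an irreducible projective surface is connected \cite[Chapter II, Corollary 6.2]{Har70}. So the distance $0$ occurs.
\end{proof}

\begin{exam}\label{exD4}
Consider $({}^2D_4,\omega_4)$ at hyperspecial level. Here $\J$ is of type ${}^4D_4$, and $X(\mu,\tau)_K$ has dimension $2$. Let $Z_w$ be a surface. By \S\ref{classification}, all curves are translates of $Z_{s_0}$, and $s_0$ is an end node. So their vertices have the type of $x_w$. By Lemmas \ref{ell}(iii) and \ref{radius}, $w$ is exceptional. The incident pairs $(jZ_w,j'Z_{s_0})$ thus form two $\J$-orbits, with distances $0$ and $2$. Condition $(\ast)$ describes a single orbit of such pairs, whichever components are chosen as $Z_w$ and $Z_{s_0}$. So it does not give the closure relation.
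\end{exam}

\section{The Closure Relation and the $\J$-stratification}\label{end}
Theorem \ref{main}(v) follows from Propositions \ref{highprop} and \ref{D4dim}. It remains to prove (iv) and (ii).

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Proposition \ref{excep} covers the exceptional elements. Let $w$ be non-exceptional. Then so is every element below it. We claim that each boundary divisor $jZ_{w'}$ of $Z_w$ satisfies
\begin{equation}\label{meet}
\J_w\cap j\J_{w'}\neq\emptyset.
\end{equation}
We have $j\in\J^0$, since the Kottwitz map is locally constant. If $r=0$, then $\J^0=I^\delta=\J_w$. If $w$ is spherical, apply Lemma \ref{residue} to $\supp_\delta(w)$. In the remaining cases $x_w$ and $jx_{w'}$ lie in a common closed alcove $j_0\overline{\ba'}$, with $j_0\in\J^0$. For $r\geq2$ this is Proposition \ref{highprop}. For $r=1$ it follows from Lemma \ref{radius}, because $m(w)=d(w)$ and $m(w')\geq d(w)-1$. Since $\J^0$ preserves types, $j_0\in\J_w\cap j\J_{w'}$. This proves \eqref{meet}.

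By Proposition \ref{strong}, an inclusion $j'Z_{w'}\subseteq\overline{jZ_w}$ comes from a chain of boundary divisors. So \eqref{meet} gives $(\ast)$.

Conversely, \eqref{meet} shows that if $jZ_{w'}$ is a boundary divisor of $Z_w$, then so is $Z_{w'}$. Let $w'\preceq w$ be arbitrary. By Proposition \ref{down}, a chain of boundary divisors leads from $Z_w$ to a translate of $Z_{w'}$. Hence $Z_{w'}\subseteq\overline{Z_w}$. Each step in $(\ast)$ is a translate of such an inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A $\J$-stratum is a locally finite union of strata. So it suffices to show that a stratum $Z$ and a stratum $Z'\subset\overline Z\setminus Z$ lie in different $\J$-strata.

\emph{Step 1. For some $j\in\J$, the strata $jZ$ and $jZ'$ lie in different cells.} Translate so that $Z'=Z_{w'}$, and let $Z$ be a translate of $Z_w$. Suppose that $Z$ and $Z'$ lie in the same cell. If $w'$ is spherical, Lemma \ref{residue} gives $\supp_\delta(w)\subseteq\supp_\delta(w')$. Then $d(w)\le d(w')$, which is absurd. Otherwise $d(w)\geq r+2$. By (v), we then have $r\le1$, and $\J$ is not of type ${}^4D_4$.

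If $r=1$, Lemma \ref{radius}(i) gives $m(w)\le m(w')$, which contradicts Proposition \ref{oneprop}. If $r=0$, then $d=\ell/2$ on $\cA$. Lemma \ref{cell}(i) gives $w=u^{-1}\delta(u)$ and $w'=u'^{-1}\delta(u')$ with $u'\in uW_K$. Then $w=w'$ by (E1), again a contradiction.

\emph{Step 2.} We may now assume $Z\subseteq IuP/P$ and $Z'\subseteq Iu'P/P$, with $u,u'\in W_a$ and $u'W_K<uW_K$. Let $gP\in Z$ and $g'P\in Z'$. We find $j\in\J$ with $\dist(jo,go)\neq\dist(jo,g'o)$.

Let $r=0$. Then $G$ is a restriction of scalars of an inner form of $\PGL_n$, and $\Omega^\delta$ is transitive on each component of $\tS$. So the average of $\Omega^\delta o$ is the barycenter of $\ba$. By \eqref{dist}, the affine function $a\mapsto|a-uo|^2-|a-u'o|^2$ is positive there. Hence it is positive at $jo$ for some $j\in\Omega^\delta$, and this $j$ works.

Let $r\geq1$. We take $j$ far away; compare \cite[Lemma 3.2]{Shi26}. By Corollary \ref{rational} we may assume $u\in W'$. Choose a ray in $A'$ that starts in $u\ba'$ and passes through $\ba'$, and whose unit direction $\xi$ is orthogonal to no difference of distinct points of $W'o'$. Let $v\ba'$, with $v\in W'$, contain the point of the ray at a large time $t$. Then $\ell(v^{-1}u)=\ell(v)+\ell(u)$, so $v^{-1}g\in Iv^{-1}uP$. By \eqref{prod} and Corollary \ref{rational}, $v^{-1}g'\in Iv^{-1}u_vP$ for some $u_v\in W'$ with $u_vW_K\le u'W_K$. Thus $u_vo'$ ranges over a finite set not containing $uo'$. We obtain
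$$\dist(vo,go)^2-\dist(vo,g'o)^2=|vo-uo|^2-|vo-u_vo|^2=2t\la\xi,u_vo'-uo'\ra+O(1).$$
This is nonzero for large $t$.
\end{proof}

\begin{exam}\label{exA2}
Consider $({}^2A_2,\omega_1+\omega_2)$ with $K=\{s_1,s_2\}$. Here $\delta$ fixes $s_0$ and exchanges $s_1$ and $s_2$, and $\J=\J^0$. For $i=1,2$, let $Y_i$ be the set of $gI$ such that $g_1^{-1}g\in Is_0I$ for some $g_1I\in Y(s_i)$. Then $Y_i\subseteq X_{s_0s_is_0}$. Since $s_0s_is_0=s_is_0s_i$, Proposition \ref{red}(i) gives
$$\pi(Y_1)\subseteq\pi(X_{s_0s_1s_2}),\qquad\pi(Y_2)\subseteq\pi(X_{s_0s_2s_1}).$$
These are distinct Ekedahl-Oort strata.

For $j\in\J$, write $j^{-1}\in I^\delta v(\J\cap P)$ with $v\in W'$ minimal in $vW_K$. The variety $Y(s_i)$ is stable under $\J\cap P$ and lies in $Iw_KI/I$. Lengths add in the product $vw_Ks_0$, because $W'$ is the infinite dihedral group on $s_0$ and $w_K$. So $j^{-1}Y_i\subseteq Ivw_Ks_0I/I$ for both $i$. Hence $\pi(Y_1)$ and $\pi(Y_2)$ lie in the same $\J$-stratum, and even in the same fine one.
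\end{exam}

\end{document}
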